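# A short proof that tight complexes are Golod

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iriye and Kishimoto proved that the Stanley–Reisner ring of a tight simplicial complex is Golod, by constructing null-homotopies for Massey products of all orders. We give a short proof, over any field, that uses no Massey products and no induction. Tightness splits the Koszul complex of the maximal ideal, up to quasi-isomorphism, into shifted copies of the residue field. The equality defining Golodness then follows by computing one Tor in two ways.

## 1. Introduction

Let $k$ be a field and let $K$ be a simplicial complex with vertex set $V=\{1,\dots,n\}$. Simplicial (co)homology has coefficients in $k$ and is unreduced unless marked with a tilde. For $\emptyset\ne I\subseteq V$, let $K_I=\{\sigma\in K:\sigma\subseteq I\}$. The complex $K$ is *$k$-tight* if all the maps $H_*(K_I)\to H_*(K)$ are injective. Equivalently, all the restriction maps
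$$H^*(K)\longrightarrow H^*(K_I)$$
are surjective. We do not need to assume that $K$ is connected.

Let $S=k[x_1,\dots,x_n]$, let $R=S/(\prod_{i\in\sigma}x_i:\sigma\notin K)$ be the Stanley–Reisner ring, and let $\mathfrak m=(x_1,\dots,x_n)\subset R$. Put
$$P(t)=\sum_{i\ge0}\dim_k\operatorname{Tor}^R_i(k,k)\,t^i,\qquad h(t)=\sum_{i\ge1}\dim_k\operatorname{Tor}^S_i(R,k)\,t^i .$$
The complex $K$ is *$k$-Golod* if $P$ attains Serre's upper bound, that is, if
$$P(t)=\frac{(1+t)^n}{1-t\,h(t)}. \tag{1}$$
By Golod's theorem, (1) is equivalent to the vanishing of all products and higher Massey products on the Koszul homology of $R$ in positive degrees [Go; Av, §5]. We prove (1) directly and do not use this equivalence.

**Theorem 1** (Iriye–Kishimoto [IK2]). *Every $k$-tight simplicial complex is $k$-Golod.*

**Previous work.** Iriye and Kishimoto first proved this for triangulations of closed connected $k$-orientable 3-manifolds, using polyhedral products [IK1]. Their proof of the general case [IK2] is the only earlier one I know. It builds higher prism operators from shuffles, together with higher homotopies between maps into iterated joins of $K$. A double induction then produces defining systems that trivialize the Massey products.

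**What is new.** Let $E$ be the Koszul complex of $R$ on $x_1,\dots,x_n$, and let
$$C=\mathfrak mE\cong\mathfrak m\otimes_RE$$
be the Koszul complex of $\mathfrak m$. All the constructions just mentioned are replaced by the following proposition and its direct proof.

**Proposition 2.** *If $K$ is $k$-tight, there is a complex of $R$-modules $U$ with $R$-linear quasi-isomorphisms*
$$C\longleftarrow U\longrightarrow H(C),$$
*where $H(C)$ has zero differential and is annihilated by $\mathfrak m$.*

The idea is that $C$ is acyclic above the multidegree $(1,\dots,1)$. Hence each homology class in that multidegree comes from a copy of the $R$-module $k$, up to quasi-isomorphism. Tightness says that the remaining classes are obtained from these by contractions, and contractions are $R$-linear.

**Credit.** The other ingredients are known, and we include their proofs. Lemma 3 is Hochster's formula [Ho], together with the correspondence between contractions and restrictions that is used in [Ka, AB] to describe the linear part of the minimal resolution of $R$ over $S$. The count in Section 4 is the elementary direction of a numerical criterion for formality due to Kobayashi and Mifune [KM, Theorem 2.1 and the proof of Corollary 2.3]. They apply it to modules over a ring already known to be Golod.

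Beyond what is proved below, we use only textbook facts: $H(E)=\operatorname{Tor}^S(R,k)$; minimal graded free resolutions exist; and tensoring with a bounded-below complex of free modules preserves quasi-isomorphisms.

## 2. The Koszul complex

Write $E=R\otimes_k\Lambda(e_1,\dots,e_n)$, with each $e_i$ in homological degree 1. The *contraction* $\partial_i$ is the $R$-linear derivation of degree $-1$ with $\partial_ie_j=\delta_{ij}$. The contractions anticommute, square to zero, and preserve $C$. The differential of $E$ is $d=\sum_i x_i\partial_i$.

For $J=\{j_1<\dots<j_r\}\subseteq V$, put $e_J=e_{j_1}\cdots e_{j_r}$ and $\partial_J=\partial_{j_1}\cdots\partial_{j_r}$. Then
$$d\,\partial_J=(-1)^{|J|}\,\partial_J\,d. \tag{2}$$

Give both $x_i$ and $e_i$ the multidegree $\varepsilon_i$, the $i$-th unit vector of $\mathbb N^n$. The differential preserves multidegrees, so $E=\bigoplus_a E_a$ and $C=\bigoplus_a C_a$ as complexes of vector spaces. Subscripts on $E$ and $C$ always denote multidegrees, and we identify a subset of $V$ with its indicator vector. Note that $E_\emptyset=k=H_0(E)$ and $C_\emptyset=0$.

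**Lemma 3.** *The following hold for every $K$.*

(a) *If $a_i\ge2$ for some $i$, then $C_a$ and $E_a$ are acyclic.*

(b) *For $\emptyset\ne I\subseteq V$ there are isomorphisms*
$$H_{|I|-p-1}(C_I)\cong H^p(K_I),\qquad H_{|I|-p-1}(E_I)\cong\widetilde H^p(K_I).$$
*Under the first, $\partial_{V\setminus I}\colon C_V\to C_I$ induces the restriction $H^p(K)\to H^p(K_I)$, up to sign.*

*Proof.* The complex $E$ has a basis consisting of the monomials $x^be_J$ with $\operatorname{supp}b\in K$. Those with $b\neq0$ form a basis of $C$.

(a) Every basis monomial of multidegree $a$ has $b_i\ge1$, and every one of multidegree $a+\varepsilon_i$ has $b_i\ge2$. So multiplication by $x_i$ does not change $\operatorname{supp}b$, and it is an isomorphism of complexes $C_a\to C_{a+\varepsilon_i}$. It is also zero on homology, because $x_iy=d(e_iy)+e_i\,dy$. Hence $C_a$ is acyclic. The same argument applies to $E_a$.

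(b) For an oriented face $\sigma=[v_0,\dots,v_p]$ of $K_I$, put
$$\sigma_I^*=x_{v_0}\cdots x_{v_p}\;\partial_{v_0}\cdots\partial_{v_p}\,\partial_{V\setminus I}\,e_V=\pm\, x_{v_0}\cdots x_{v_p}\,e_{I\setminus\sigma}.$$
This element is alternating in the $v_j$ and has homological degree $|I|-p-1$. With one orientation chosen for each face, these elements form a basis of $E_I$. Omitting the empty face gives a basis of $C_I$. Since $d=\sum_v x_v\partial_v$, we have
$$d\,\sigma_I^*=\sum_{v\in I\setminus\sigma,\ \ \sigma\cup\{v\}\in K}[v,v_0,\dots,v_p]_I^*,$$
which is the simplicial coboundary formula. So $C_I$ is the cochain complex of $K_I$, and $E_I$ is its reduced cochain complex.

Finally, let $\sigma$ be a $p$-face of $K$. As the contractions anticommute and square to zero, $\partial_{V\setminus I}\,\sigma_V^*$ equals $(-1)^{(p+1)(n-|I|)}\sigma_I^*$ if $\sigma\subseteq I$, and is zero otherwise. Up to this sign, $\partial_{V\setminus I}$ is therefore restriction of $p$-cochains. ∎

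## 3. Proof of Proposition 2

Let $N$ be the sum of the $C_a$ over all $a\ge(1,\dots,1)$ with $a\ne(1,\dots,1)$, the order being coordinatewise. Then $N$ is a subcomplex of $R$-modules of $C$, and it contains $\mathfrak mC_V$. It is acyclic by Lemma 3(a).

Consequently, for any nonzero cycle $z\in C_V$ lying in a single homological degree,
$$U(z)=kz\oplus N$$
is a subcomplex of $R$-modules of $C$, and the projection
$$U(z)\longrightarrow U(z)/N\cong k \tag{3}$$
is an $R$-linear quasi-isomorphism. Here $k=R/\mathfrak m$ is placed in the homological degree of $z$.

By Lemma 3 and tightness, $H(C)$ has a finite $k$-basis of the form
$$[\partial_{J_1}z_1],\ \dots,\ [\partial_{J_r}z_r],$$
where each $J_s\subseteq V$ and each $z_s\in C_V$ is a cycle as above. Form the external direct sum
$$U=\bigoplus_{s=1}^r\Sigma^{-|J_s|}U(z_s),$$
where $\Sigma^{-j}$ lowers homological degrees by $j$ and multiplies the differential by $(-1)^j$.

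Define $U\to C$ to be $\partial_{J_s}$ on the $s$-th summand. This map is $R$-linear, and it is a chain map by (2). By (3), $H(U)$ has a basis consisting of the classes $[z_s]$, one in each summand. These map to the chosen basis of $H(C)$, so $U\to C$ is a quasi-isomorphism.

The direct sum of the shifted projections (3) is an $R$-linear quasi-isomorphism from $U$ to a sum of shifted copies of $k$ with zero differential. That sum is therefore isomorphic to $H(U)\cong H(C)$. ∎

## 4. Proof of Theorem 1

Put $c(t)=\sum_i\dim_kH_i(C)\,t^i$. For each nonempty $I$, the cohomology $H^*(K_I)$ exceeds $\widetilde H^*(K_I)$ by exactly one dimension, in degree $p=0$. Lemma 3 therefore gives
$$c=h+\sum_{\emptyset\ne I\subseteq V}t^{|I|-1}=h+\frac{(1+t)^n-1}{t}. \tag{4}$$

Let $F$ be the minimal graded free resolution of $k$ over $R$, so that $P=\sum_i(\operatorname{rank}F_i)\,t^i$. We compute the series
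$$Q=\sum_i\dim_kH_i(F\otimes_RC)\,t^i$$
in two ways.

First, by Proposition 2 we may replace $C$ by $H(C)$, which is a sum of shifted copies of $k$. Hence
$$Q=cP. \tag{5}$$

Second, the modules $G_i=F_{i+1}$, for $i\ge0$, form a minimal free resolution $G$ of $\mathfrak m$. Since $C\cong\mathfrak m\otimes_RE$, the augmentations $G\to\mathfrak m$ and $F\to k$ give quasi-isomorphisms
$$F\otimes_RC\longleftarrow F\otimes_RG\otimes_RE\longrightarrow k\otimes_RG\otimes_RE .$$
The last complex has zero differential, because the differentials of $G$ and $E$ have entries in $\mathfrak m$. Counting ranks gives
$$Q=\frac{P-1}{t}\,(1+t)^n. \tag{6}$$

Combining (4), (5) and (6), we obtain
$$\bigl(th+(1+t)^n-1\bigr)P=(P-1)(1+t)^n .$$
Cancelling $(1+t)^nP$ from both sides gives $(1-th)P=(1+t)^n$, which is (1). ∎

**Remark.** The proof also gives the multigraded form of (1), and hence its form for any choice of positive degrees for the $x_i$, such as $\deg x_i=2$. Indeed, all the maps above preserve multidegrees once those of the $s$-th summand of $U$ are lowered by $J_s$. If variables $y_1,\dots,y_n$ record multidegrees in each series, then (4)–(6) hold with $(1+t)^n$ replaced by $\prod_i(1+ty_i)$.
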